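\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\Lm}{\mathcal{L}^m}
\newcommand{\St}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity for biharmonic maps: a short proof]
{A short proof of compactness and boundary regularity for variationally
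biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study variationally biharmonic maps from a half ball of dimension
$m\ge5$ into a compact submanifold $N\subset\R^L$. Altuntas and Scheven
proved that bounded sequences of such maps subconverge strongly in
$W^{2,2}$, and that each such map is smooth near the flat boundary, if $N$
carries no non-constant Paneitz-biharmonic $4$-spheres or $4$-halfspheres.
We give a short proof of both theorems. It uses a monotone quantity that is
a sum of squares, and an eigenvalue count for the limit of the
stress-energy tensors. The only result on biharmonic maps that we quote is
$\eps$-regularity under a small Morrey norm.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $N\subset\R^L$ be a smooth compact submanifold without boundary and
$\Omega\subset\R^m$ a domain. Among the maps $u:\Omega\to N$, the critical
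points of $\int_\Omega|Du|^2\dx$ are the harmonic maps, and those of the
bi-energy
\[
  E_2(u):=\int_\Omega|\Delta u|^2\dx
\]
are the (extrinsic) biharmonic maps. For $m\ge5$, biharmonic maps can have
singularities, and bounded sequences of them can lose energy in the limit.
This article deals with a condition on $N$ that excludes the loss of energy
as well as singularities at a Dirichlet boundary.

The model is the theory of harmonic maps. There, minimizers are smooth near
the boundary by a theorem of Schoen \& Uhlenbeck \cite{SU}. For stationary
maps, Lin \cite{Lin} showed that a loss of energy always produces a
non-constant harmonic $2$-sphere in $N$. If there are no such spheres,
boundary regularity extends to suitable classes of critical points
\cite{Lin,Scheven0}.

Interior partial regularity of stationary biharmonic maps is due to Chang,
Wang \& Yang \cite{CWY} for spheres and to Wang \cite{Wang} for general
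targets, see also Struwe \cite{Struwe}. It rests on the monotonicity
formula of \cite{CWY,Angelsberg}. Scheven \cite{Scheven1} carried Lin's
analysis over to this setting. At the boundary, Gong, Lamm \& Wang
\cite{GLW} proved partial regularity and Mazowiecka \cite{Maz} proved full
regularity of minimizers. Both need a boundary monotonicity inequality,
which was supplied by Altuntas \cite{Altuntas}. Finally, Altuntas \&
Scheven \cite{AS} obtained compactness and full boundary regularity for
variationally biharmonic maps. Their proof builds on the formula of
\cite{Altuntas}, on the interior compactness theorem of \cite{Scheven1},
and on Marstrand's theorem on flat tangent measures
\cite[Thm.~14.18]{Mattila}.

We prove the theorems of \cite{AS} without these three results. Throughout,
we work with the Hessian of $w=u-g$, where $g$ is the boundary datum, and
we extend $w$ by zero across the boundary. Interior and boundary points can
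then be handled by the same arguments. Two observations shorten the proof.

The first concerns monotonicity. The usual monotone quantity contains
surface integrals without a sign, and deriving a Morrey bound from it takes
a separate argument. If the radial variation is cut off with a
\emph{convex} function, one obtains instead a sum of squares that is
comparable to the scaled energy (Lemma~\ref{lem:mono}).

The second concerns the defect measure. After one blow-up at a typical
point of energy loss, the stress-energy tensors converge to $(4M-I)\mu_*$,
where $\mu_*$ is a measure and $M\ge0$ is a constant matrix of trace one.
By stationarity, $\mu_*$ is invariant along the range of $4M-I$, and a
density bound shows that this range has dimension at most $m-4$. So $M$ has
four eigenvalues $\frac14$, and these exhaust its trace. This says exactly
that the maps become four-dimensional (Lemma~\ref{lem:flat}). No
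monotonicity of the defect measure and no structure theory for the
concentration set is needed.

Several ideas are borrowed. The eigenvalue count is modelled on the work of
Ambrosio \& Soner \cite{AmS} on generalized varifolds, see also Moser
\cite{Moser}. Lemma~\ref{lem:mono} is an averaged form of the formula in
\cite{CWY,Angelsberg}, and the Hessian energy of $u-g$ is already used in
\cite{GLW}. The choice of slice and scale in Proposition~\ref{prop:bubble}
is Lin's, as adapted in \cite{Scheven1,AS}. Lemma~\ref{lem:eps} is the
point-picking argument of Schoen \cite{Schoen}, cf.\ \cite[Lemma~2.7]{AS}.
Section~\ref{sec:liouville} follows \cite[Section~4]{AS}, including the
choice of test field, and Section~\ref{sec:reg} is a form of Federer's
dimension reduction. All these steps are proved below.

\subsection{Variationally biharmonic maps}
Let $m\ge5$. We write $B_r(a)$ for open balls, omit the center if it is
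$0$, and put $T:=\{x_m=0\}$, $T_R:=B_R\cap T$ and
$B_R^+:=B_R\cap\{x_m\ge0\}$.

\begin{defn}
Let $g\in C^\infty(B_R^+,N)$. A map $u\in W^{2,2}(B_R^+,N)$ with traces
$(u,Du)=(g,Dg)$ on $T_R$ is \emph{variationally biharmonic} with datum $g$
if $\frac{d}{ds}\big|_{s=0}E_2(u_s)=0$ whenever this derivative exists.
Here $(u_s)$ is any family in $W^{2,2}(B_R^+,N)$ with $u_0=u$ whose members
have the same traces on $T_R$ and agree with $u$ outside a compact subset
of $B_R^+$.
\end{defn}

\subsubsection{Paneitz-biharmonic maps}
The Paneitz operator of $S^4$ is $\mathcal P:=\Delta_S^2-2\Delta_S$. A
$C^4$-map $f$ from $S^4$, or from the closed hemisphere $S^4_+$, into $N$
is \emph{Paneitz-biharmonic} if $\mathcal Pf\perp T_fN$ everywhere. The
hypothesis on the target is:
\begin{itemize}
\item[(P)] Every Paneitz-biharmonic map $S^4\to N$ is constant, and so is
every Paneitz-biharmonic map $f:S^4_+\to N$ with $(f,Df)=(c,0)$ on
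$\partial S^4_+$ for some $c\in N$.
\end{itemize}

\subsection{Statement of the results}
The following are the two main theorems of \cite{AS}, with the same
hypotheses and conclusions.

\begin{thm}\label{thm:compact}
Assume \textup{(P)}. Let $u_i\in W^{2,2}(B_4^+,N)$ be variationally
biharmonic with data $g_i\in C^\infty(B_4^+,N)$, and suppose that
\[
  \sup_i\big(\|u_i\|_{W^{2,2}(B_4^+)}+\|g_i\|_{C^{4,\alpha}(B_4^+)}\big)<\infty
\]
for some $\alpha\in(0,1)$. Then a subsequence converges strongly in
$W^{2,2}(B_1^+,\R^L)$ to a map $u\in W^{2,2}(B_1^+,N)$.
\end{thm}

\begin{thm}\label{thm:reg}
Assume \textup{(P)}. If $u\in W^{2,2}(B_1^+,N)$ is variationally biharmonic
with datum $g\in C^\infty(B_1^+,N)$, then $u$ is smooth on a neighbourhood
of $T_1$ in $B_1^+$.
\end{thm}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the monotonicity formula, the Morrey
bound and the small energy estimates. In Section~\ref{sec:compact} we show
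that a loss of energy produces a non-constant biharmonic map of four
variables. The Liouville theorems of Section~\ref{sec:liouville} exclude
this map and the simplest tangent maps. Theorem~\ref{thm:reg} is deduced in
Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the class of solutions}
We sum over repeated coordinate indices. In this section, constants $C$
depend only on $m$ and $N$. Let $\pi$ be the nearest-point projection onto
$N$, and $\Pi(p)$ the orthogonal projection onto $T_pN$.

Let $H=\{x_m>h\}$ with $-\infty\le h<\infty$, so that $H=\R^m$ is allowed.
Consider a ball $B$, a datum $g\in C^\infty(B\cap\overline H,N)$, and a map
$u\in W^{2,2}(B\cap H,N)$ with $(u,Du)=(g,Dg)$ on $B\cap\partial H$. We put
\[
  w:=\begin{cases}u-g&\text{in }B\cap H,\\ 0&\text{in }B\setminus H,\end{cases}
  \qquad\qquad \gamma:=\|Dg\|_{C^3(B\cap H)}.
\]
Then $w\in W^{2,2}_\loc(B)$ and $|w|\le\operatorname{diam}N$. A field
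$\xi\in C_0^\infty(B,\R^m)$ is \emph{admissible} if $\xi^m=0$ on
$\partial H$.

\begin{defn}
We call $w$ a \emph{solution} in $B$ if $u$ is weakly biharmonic, that is,
\begin{equation}\label{weak}
  \int_H\Delta u\cdot\Delta\big(\Pi(u)\zeta\big)\dx=0
  \qquad\text{for all }\zeta\in C_0^\infty(B\cap H,\R^L),
\end{equation}
and if all admissible fields $\xi$ satisfy
\begin{multline}\label{stat}
  \int_H\big(4\Delta u\cdot\partial_{jk}u\,\partial_j\xi^k
  +2\Delta u\cdot\partial_ku\,\Delta\xi^k-|\Delta u|^2\Div\xi\big)\dx\\
  =2\int_H\Delta u\cdot\Delta\big(\Pi(u)\partial_\xi g\big)\dx .
\end{multline}
\end{defn}

The symbols $u,g,H,\gamma$ always denote the objects that come with a
solution. We write $\sing w$ for the set of points of $B\cap\overline H$
near which $u$ is not smooth up to $\partial H$. The rescaled map
$w_{a,r}(x):=w(a+rx)$ is again a solution, and for $r\le1$ the rescaling
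replaces $\gamma$ by a number that is at most $r\gamma$. The scaled energy
is
\[
  E_w(a,r):=r^{4-m}\int_{B_r(a)}\big(|D^2w|^2+r^{-2}|Dw|^2\big)\dx
  =E_{w_{a,r}}(0,1).
\]
For every $w\in W^{2,2}_\loc$ with $|w|\le\operatorname{diam}N$, the
Gagliardo--Nirenberg and Poincar\'e inequalities give
\begin{equation}\label{GN}
  r^{4-m}\int_{B_r(a)}|Dw|^4\dx\le CE_w(a,r).
\end{equation}
For $f\in L^1_\loc$ one has $r^{4-m}\int_{B_r(a)}|f|\dx\to0$ at
$\HM^{m-4}$-a.e.\ point $a$ \cite[Lemma~3.2.2]{Ziemer}. With
$f=|D^2w|^2+|Dw|^4$ and H\"older's inequality, this yields
\begin{equation}\label{null}
  \lim_{r\to0}E_w(a,r)=0\qquad\text{for $\HM^{m-4}$-a.e. }a .
\end{equation}

\begin{lem}[cf.\ {\cite[Lemma~2.1]{Altuntas}}]\label{lem:solution}
If $u$ is variationally biharmonic, then $w$ is a solution.
\end{lem}

\begin{proof}
The variation $\pi(u+s\zeta)$ gives \eqref{weak}. Let $\Phi_s$ be the flow
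of an admissible field $\xi$, and put $u_s:=\pi(g+w\circ\Phi_s)$. Since
$\Phi_s$ preserves $H$, these maps have the traces of $g$. We have
$u_s=f_s\circ\Phi_s$ with $f_s:=\pi(u+g\circ\Phi_{-s}-g)$. By \eqref{GN},
the curve $f_s$ is differentiable in $W^{2,2}$ at $s=0$, with derivative
$-\Pi(u)\partial_\xi g$. After a change of variables, $E_2(f\circ\Phi_s)$
is a quadratic form in $(Df,D^2f)$ whose coefficients are smooth in $s$.
For $f=u$, its derivative at $s=0$ is the left-hand side of \eqref{stat}.
By the chain rule, $\frac{d}{ds}\big|_{s=0}E_2(u_s)=0$ is \eqref{stat}.
\end{proof}

We use \eqref{stat} through the first variation of the Hessian energy of
$w$. With $Q_{jk}(w):=D\partial_jw\cdot D\partial_kw$, it is
\begin{align*}
  \St_w(\xi)&:=\frac{d}{ds}\Big|_{s=0}\int|D^2(w\circ\Phi_s)|^2\dx\\
  &\phantom{:}=\int\big(4Q_{jk}(w)\,\partial_j\xi^k-|D^2w|^2\Div\xi
  +2\partial_{jl}w\cdot\partial_kw\,\partial_{jl}\xi^k\big)\dx .
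\end{align*}

\begin{lem}\label{lem:almost}
If $w$ is a solution with $\gamma\le1$ and $\xi$ is admissible, then
\[
  |\St_w(\xi)|\le C\gamma\|\xi\|_{C^2}\int_{\spt\xi}\big(1+|D^2w|^2+|Dw|^4\big)\dx .
\]
\end{lem}

\begin{proof}
The expression $|\Delta f|^2-|D^2f|^2$ is a divergence, so its integral
does not change when $f$ is modified on a compact subset of $B$. Hence
$\St_w(\xi)=\frac{d}{ds}\big|_{s=0}\int|\Delta(w\circ\Phi_s)|^2\dx$, which
is the left-hand side of \eqref{stat} with $w$ in place of $u$. Now insert
$u=w+g$ in \eqref{stat}. Every other term contains a derivative of $g$ and
is bounded pointwise by $C\gamma\|\xi\|_{C^2}(1+|D^2w|^2+|Dw|^4)$.
\end{proof}

\subsection{A monotone sum of squares and the Morrey bound}
Inside integrals we write $r=|x|$ and $X=x\cdot D=r\partial_r$. Let
\[
  \varphi(r):=(1-r)_+^4,\qquad \psi(r):=-\varphi'(r)/r,
\]
and define
\[
  \Theta(w):=\int\Big(\varphi|D^2w|^2+3\psi\big(|Dw|^2-|\partial_rw|^2\big)
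  +\varphi''|\partial_rw|^2\Big)\dx .
\]
The weights $\varphi,\psi,\varphi''$ are non-negative, bounded from below
on $B_{1/2}$, and $O(1/r)$. By Hardy's inequality we thus have
\begin{equation}\label{comparable}
  C^{-1}E_w(a,\rho/2)\le\Theta(w_{a,\rho})\le CE_w(a,\rho).
\end{equation}

\begin{lem}\label{lem:mono}
For any map $w$ of class $W^{2,2}$ and $w_\rho:=w_{a,\rho}$, we have
\[
  \rho\frac{d}{d\rho}\Theta(w_\rho)=\St_{w_\rho}(\varphi x)
  +4\int\psi\big(|DXw_\rho|^2+(m-2)|\partial_rw_\rho|^2\big)\dx .
\]
\end{lem}

\begin{proof}
By Hardy's inequality and approximation we may take $w$ smooth, and by
scaling $a=0$ and $\rho=1$. The field $\xi=\varphi x$ is of class $C^{1,1}$
with $D^3\xi=O(1/r)$, so the origin does not contribute to the integrations
by parts below. An operator in parentheses acts only on the weight that
follows it. We have
\[
  \partial_j\xi^k=\varphi\delta_{jk}-\psi x_jx_k,\qquad
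  \Delta\xi=-\chi x,\qquad\text{where }\chi:=(X+m+2)\psi .
\]
The first two terms of $\St_w(\xi)$ add up to
$-\int\big((X+m-4)\varphi\,|D^2w|^2+4\psi|XDw|^2\big)\dx$. From
$DXw=XDw+Dw$ we get $|XDw|^2=|DXw|^2-X|Dw|^2-|Dw|^2$, hence
\[
  \int\psi|XDw|^2\dx=\int\big(\psi|DXw|^2+(X+m-1)\psi\,|Dw|^2\big)\dx .
\]
Since $\partial_{jl}\xi^k$ is symmetric in $j,k$, the third term of
$\St_w(\xi)$ equals
\[
  \int\partial_l(\partial_jw\cdot\partial_kw)\,\partial_{jl}\xi^k\dx
  =-\int\partial_jw\cdot\partial_kw\,\partial_j\Delta\xi^k\dx
  =\int\big(\chi|Dw|^2+(X\chi)|\partial_rw|^2\big)\dx .
\]
Altogether,
\begin{multline*}
  \St_w(\xi)=-\int\Big((X+m-4)\varphi\,|D^2w|^2+3(X+m-2)\psi\,|Dw|^2\\
  -X(X+m+2)\psi\,|\partial_rw|^2+4\psi|DXw|^2\Big)\dx .
\end{multline*}
On the other hand, $\varphi''-3\psi=-(X+4)\psi$. Moving the dilation from
$w$ to the weights, we find
\begin{multline*}
  \frac{d}{d\rho}\Big|_{\rho=1}\Theta(w_\rho)
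  =-\int\Big((X+m-4)\varphi\,|D^2w|^2+3(X+m-2)\psi\,|Dw|^2\\
  -(X+m-2)(X+4)\psi\,|\partial_rw|^2\Big)\dx .
\end{multline*}
The claim follows from $(X+m-2)(X+4)-X(X+m+2)=4(m-2)$.
\end{proof}

\begin{prop}\label{prop:morrey}
There is $\gamma_0=\gamma_0(m,N)\in(0,1]$ such that every solution $w$ in
$B_1$ with $\gamma\le\gamma_0$ satisfies
\begin{equation}\label{morrey}
  E_w(a,\rho)\le C\big(E_w(0,1)+\gamma\big)
  \qquad\text{for }a\in B_{1/2},\ 0<\rho\le\tfrac12 .
\end{equation}
If $0\in\partial H$, then also
\begin{equation}\label{radial}
  \lim_{\rho\to0}\rho^{2-m}\int_{B_\rho}|\partial_rw|^2\dx=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $B_R(a)\subset B_1$ be centered on $\partial H$ or disjoint from
$\partial H$, and let $\rho<R$. The convolutions of $\varphi x$ with radial
mollifiers are admissible for $w_{a,\rho}$ and bounded in $C^2$. So
Lemma~\ref{lem:almost} applies to $\varphi x$. With \eqref{GN} and
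Lemma~\ref{lem:mono} we obtain
\begin{equation}\label{ode}
  \frac{d}{d\rho}\Theta(w_{a,\rho})\ge
  \frac1\rho\int\psi|\partial_rw_{a,\rho}|^2\dx-C\gamma\big(1+E_w(a,\rho)\big).
\end{equation}
Fix $\sigma\in(0,R)$ and let $K:=\sup_{\sigma\le\rho\le R}E_w(a,\rho)$.
Integrating \eqref{ode} over $(\rho,R)$ and using \eqref{comparable}, we
get $K\le CE_w(a,R)+C\gamma(1+K)$. For small $\gamma_0$ we can absorb $K$
and let $\sigma\to0$. Thus
\begin{equation}\label{centered}
  E_w(a,\rho)\le C\big(E_w(a,R)+\gamma\big)\qquad\text{for }0<\rho\le R .
\end{equation}

For \eqref{morrey} we may assume $\rho\le\frac18$. If
$d:=\dist(a,\partial H)\ge\frac18$, we use \eqref{centered} with
$R=\frac18$. Otherwise let $a'\in\partial H$ be the point nearest to $a$
and $s:=\max\{\rho,d\}$. Then \eqref{centered} gives
\[
  E_w(a,\rho)\le C\big(E_w(a,s)+\gamma\big)\le C\big(E_w(a',2s)+\gamma\big)
  \le C\big(E_w(a',\tfrac14)+\gamma\big),
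\]
and $B_{1/4}(a')\subset B_1$. Finally, if $0\in\partial H$, then
\eqref{ode} and $\Theta\ge0$ show that
$\rho^{2-m}\int_{B_{\rho/2}}|\partial_rw|^2\dx$ is integrable near $0$ with
respect to $\mathrm{d}\rho/\rho$. This implies \eqref{radial}.
\end{proof}

\subsection{Partial regularity}
We quote the following theorem. The interior case is due to Wang
\cite{Wang}, see also \cite{Struwe} and \cite[Cor.~1.3]{GWX}. The boundary
case is \cite[Lemma~3.1]{GLW}.

\begin{thm}\label{thm:quoted}
There is $\eps_*=\eps_*(m,N)>0$ with the following property. Let
$\Omega=B_1$ or $\Omega=B_1^+$, and let $u\in W^{2,2}(\Omega,N)$ be weakly
biharmonic. In the second case assume $(u,Du)=(g,Dg)$ on $T_1$, where
$g\in C^\infty(\overline{B_1^+},N)$ and $\|Dg\|_{C^3}\le1$. If
\[
  r^{4-m}\int_{B_r(a)\cap\Omega}\big(|D^2u|^2+|Du|^4\big)\dx\le\eps_*
  \qquad\text{for all }a\in\Omega,\ r>0,
\]
then $u$ is smooth on a neighbourhood of $0$ in $\Omega$.
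\end{thm}

A map $u\in W^{2,2}$ of four variables with values in $N$, regarded as a
function of $m$ variables, satisfies the smallness condition on all small
balls. So the theorem includes the fact that weakly biharmonic maps in
dimension four are smooth, also up to a flat boundary with smooth data
\cite{Wang4d,LW}.

\begin{lem}\label{lem:eps}
There is $\eps_0=\eps_0(m,N)>0$ such that every solution $w$ in $B_1$ with
$E_w(0,1)+\gamma\le\eps_0$ is smooth in $B_{1/2}\cap\overline H$ and
satisfies $\|w\|_{C^3(B_{1/4}\cap H)}\le C$.
\end{lem}

\begin{proof}
Smoothness follows from \eqref{morrey}, \eqref{GN} and
Theorem~\ref{thm:quoted}. Put $[w]:=\sum_{k=1}^3|D^kw|^{1/k}$.
Differentiating $(I-\Pi(u))\partial_ju=0$ three times and using
$\Pi(u)\Delta^2u=0$, we get $|\Delta^2u|\le C[u]^4$.

Let $x_0$ maximize $(\frac13-|x|)[w](x)$ over
$\overline B_{1/3}\cap\overline H$. It suffices to show that the maximum is
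at most $2$. If it is not, then
$\lambda:=1/[w](x_0)<\frac12(\frac13-|x_0|)$, and $v:=w_{x_0,\lambda}$
satisfies $[v](0)=1$. On the part of $B_1$ in the rescaled half-space,
which includes $B_1^+$, we have $[v]\le2$ and therefore
$|\Delta^2v|\le C$. Since $v$ has zero Dirichlet data, the $L^p$-estimates
for $\Delta^2$ \cite{ADN} give $\|v\|_{C^{3,1/2}(B_{1/2}^+)}\le C$. But
$\|Dv\|_{L^2(B_1)}^2\le C\eps_0$ by \eqref{morrey}. For small $\eps_0$,
interpolation contradicts $[v](0)=1$.
\end{proof}

\begin{cor}\label{cor:eps}
\textup{(i)} Every solution satisfies $\HM^{m-4}(\sing w)=0$.

\textup{(ii)} Let $r\le1$. A sequence of solutions $w_i$ in $B_r(a)$ with
$E_{w_i}(a,r)+r\gamma_i\le\eps_0$ is precompact in $W^{2,2}(B_{r/4}(a))$.
The half-spaces $H_i$ may depend on $i$.
\end{cor}

\begin{proof}
Part (i) follows from \eqref{null} and the rescaled lemma. In (ii), the
maps $D^2w_i$ are uniformly bounded, and uniformly Lipschitz on either side
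of a hyperplane. So they are bounded in $L^\infty\cap BV$ and precompact in
$L^2$.
\end{proof}

\section{Compactness for sequences of solutions}\label{sec:compact}

\subsection{The defect measure}
Let $w_i$ be solutions in a ball $B$, with $H=\{x_m>0\}$ and
\begin{equation}\label{bounded}
  \sup_i\big(\|w_i\|_{W^{2,2}(B)}+\gamma_i\big)<\infty .
\end{equation}
After passing to a subsequence, $w_i\to w$ weakly in $W^{2,2}$ and strongly
in $W^{1,2}$, and as Radon measures on $B$,
\[
  |D^2w_i|^2\Lm\wsto\mu=|D^2w|^2\Lm+\nu,\qquad Q(w_i)\Lm\wsto M\mu .
\]
Here $M(x)$ is a positive semidefinite symmetric matrix of trace one for
$\mu$-a.e.\ $x$. The \emph{defect measure} $\nu\ge0$ vanishes on an open
set if and only if the convergence is strong in $W^{2,2}_\loc$ there.

By a \emph{blow-up sequence} we mean a sequence of solutions $v_i$ in balls
$B_{R_i}$, with $R_i\to\infty$ and $\gamma_i\to0$, such that
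$E_{v_i}(x,r)\le\Lambda$ for some $\Lambda$ and all
$B_r(x)\subset B_{R_i}$. Every point $a\in B$ has a neighbourhood in which
the $E_{w_i}$ are bounded on all balls, uniformly in $i$, by the rescaled
Proposition~\ref{prop:morrey}. Hence $(w_{k_i})_{a,r_i}$ is a blow-up
sequence whenever $r_i\to0$. By Lemma~\ref{lem:almost} and \eqref{GN},
every blow-up sequence satisfies
\begin{equation}\label{limit-stat}
  \St_{v_i}(\xi)\to0\qquad\text{if $\xi$ is admissible for all large $i$.}
\end{equation}

\subsection{Existence of a flat blow-up sequence}

\begin{lem}\label{lem:flat}
If $\nu\ne0$, there are a blow-up sequence $(v_i)$ and an
$(m-4)$-dimensional subspace $V$ such that
\begin{align}
  &D\partial_ev_i\to0\quad\text{in }L^2_\loc(\R^m)&&\text{for all }e\in V,
  \label{flat}\\
  &\liminf_{i\to\infty}E_{v_i}(0,r)\ge\eps_0&&\text{for all }r>0 .
  \label{conc}
\end{align}
Moreover, either $H_i=\R^m$ for all $i$, or $V\subset T=\partial H_i$ for
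all $i$.
\end{lem}

\begin{proof}
Locally we have $\mu(B_r(x))\le\Lambda r^{m-4}$, so $\nu$ vanishes on
$\HM^{m-4}$-null sets. By \eqref{null} and Besicovitch's differentiation
theorem, there is a point $a\in\spt\nu\subset\overline H$ with
$E_w(a,r)\to0$ that is a Lebesgue point, with respect to $\mu$, of $M$ and
of the indicator function of $T$. Since $a\in\spt\nu$,
Corollary~\ref{cor:eps}\,(ii) shows that for all small $r$
\[
  \eps_0\le\limsup_{i\to\infty}\big(E_{w_i}(a,r)+r\gamma_i\big)
  \le r^{4-m}\mu\big(\overline B_r(a)\big)+E_w(a,r)+r\sup_i\gamma_i .
\]
Choose $r_i\to0$ such that the measures $r_i^{4-m}\mu(a+r_i\,\cdot\,)$
converge to a Radon measure $\mu_*$ on $\R^m$. Then
\begin{equation}\label{density}
  \mu_*(B_r)\ge\eps_0r^{m-4}\qquad\text{for all }r>0,
\end{equation}
and $\spt\mu_*\subset T$ if $a\in T$. If $k_i\to\infty$ fast enough, the
blow-up sequence $v_i:=(w_{k_i})_{a,r_i}$ satisfies
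\[
  Dv_i\to0\quad\text{in }L^2_\loc,\qquad Q(v_i)\Lm\wsto M(a)\mu_* .
\]
Taking traces, we see that \eqref{density} implies \eqref{conc}. If
$a\notin T$, we shrink $R_i$ so that $H_i$ can be replaced by $\R^m$.

Put $A:=4M(a)-I$ and let $V$ be the range of $A$. By \eqref{limit-stat},
\begin{equation}\label{div}
  \int A_{jk}\,\partial_j\xi^k\dd\mu_*=0\qquad\text{for all admissible }\xi .
\end{equation}
Let $\eta\in C_0^\infty(\R^m)$. If $a\in T$, the fields $\xi=x_m\eta\,e_k$
give $A_{mk}\int\eta\dd\mu_*=0$ for all $k$. So $Ae_m=0$, and $V\subset T$
because $A$ is symmetric. In both cases, $\xi=\eta e$ is therefore
admissible for $e\in V$. As $AV=V$, identity \eqref{div} says that $\mu_*$
is invariant under translations along $V$.

For $r<1$, the ball $B_2$ contains at least $c(m)r^{-\dim V}$ disjoint
translates of $B_r$ along $V$. Letting $r\to0$ in \eqref{density}, we find
$\dim V\le m-4$. So $\frac14$ is an eigenvalue of $M(a)$ of multiplicity at
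least four, with eigenspace $V^\perp$. Since $M(a)\ge0$ has trace one, the
multiplicity is exactly four and $M(a)$ vanishes on $V$. This is
\eqref{flat}.
\end{proof}

\subsection{Construction of a biharmonic map of four variables}

\begin{prop}\label{prop:bubble}
If $\nu\neq0$, there are $c\in N$, a set $H'$ that is $\R^4$ or an open
half-space in $\R^4$, and a non-constant map
$v\in W^{2,2}_\loc(\R^4,\R^L)$ with the following properties: $v=0$ outside
$H'$, the map $c+v:H'\to N$ is weakly biharmonic, and
\begin{equation}\label{finite}
  \sup_{R>0}\int_{B_R}\big(|D^2v|^2+R^{-2}|Dv|^2\big)\dd z<\infty .
\end{equation}
\end{prop}

\begin{proof}
Take $(v_i)$ and $V$ from Lemma~\ref{lem:flat}, and write $x=y+z$ with
$y\in V$ and $z\in V^\perp\cong\R^4$.

\emph{Step 1 (Choice of the slice).} Let
$f_i(y):=\sum_e\int_{|z|<2}|D\partial_ev_i(y+z)|^2\dd z$ for $|y|<2$, where
$e$ runs through a basis of $V$, and let $f_i(y):=0$ otherwise. By
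\eqref{flat}, $f_i\to0$ in $L^1(V)$. So the Hardy--Littlewood maximal
functions $f_i^*$ tend to zero in measure. The projection of $\sing v_i$ to
$V$ is a null set by Corollary~\ref{cor:eps}\,(i). Hence there are
$y_i\to0$ in $V$ such that $f_i^*(y_i)\to0$ and $y_i+V^\perp$ does not meet
$\sing v_i$. After a translation, which preserves \eqref{conc}, we may
assume $y_i=0$.

\emph{Step 2 (Choice of center and scale).} Let $(z_i,\rho_i)$ minimize the
ratio $\rho/(1-|z|)$ among all pairs with
\[
  z\in V^\perp\cap B_1,\qquad 0<\rho\le1,\qquad E_{v_i}(z,\rho)\ge\eps_0/2 .
\]
By \eqref{conc}, such pairs exist for large $i$, and the infimum $\delta_i$
tends to zero. It is attained because $Dv_i$ and $D^2v_i$ are bounded near
$V^\perp\cap\overline B_1$, which keeps $\rho$ away from zero. The maps
$\tilde v_i:=(v_i)_{z_i,\rho_i}$ form a blow-up sequence. By minimality,
\begin{equation}\label{level}
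  E_{\tilde v_i}(0,1)\ge\frac{\eps_0}2,\qquad
  E_{\tilde v_i}(z,\tfrac12)<\frac{\eps_0}2
  \quad\text{for }z\in V^\perp,\ |z|<\frac1{2\delta_i}.
\end{equation}
For $e$ in the basis of $V$, fixed $R$ and large $i$, we also have
\begin{equation}\label{flat2}
  \int_{B_R}|D\partial_e\tilde v_i|^2\dx\le C(m)R^{m-4}f_i^*(0)\to0 .
\end{equation}

\emph{Step 3 (Strong convergence).} Along a subsequence, $\tilde v_i\to v$
weakly in $W^{2,2}_\loc$ and strongly in $W^{1,2}_\loc$, and
$|D^2\tilde v_i|^2\Lm\wsto\tilde\mu$. Let $e\in V$. By \eqref{flat2},
$\partial_ev$ is constant, and hence zero because $v$ is bounded. Now use
\eqref{limit-stat} with $\xi=\eta e$. The first and third terms of
$\St_{\tilde v_i}(\xi)$ contain the factors $D\partial_e\tilde v_i$ and
$\partial_e\tilde v_i$, so they tend to zero. What remains is
$\int\partial_e\eta\dd\tilde\mu=0$. Thus both $v$ and $\tilde\mu$ are
invariant along $V$. For every $x=y+z$ and $r<\frac12$, we deduce from
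\eqref{level} that
\[
  \limsup_{i\to\infty}E_{\tilde v_i}(x,r)
  \le r^{4-m}\tilde\mu\big(\overline B_r(z)\big)+r^{2-m}\int_{B_r(z)}|Dv|^2\dx
  \le(2r)^{2-m}\,\frac{\eps_0}2 .
\]
This is less than $\eps_0$ for $r$ close to $\frac12$. By
Corollary~\ref{cor:eps}\,(ii), $\tilde v_i\to v$ strongly in
$W^{2,2}_\loc(\R^m)$, and by \eqref{GN} also in $W^{1,4}_\loc$. In
particular $E_v(0,1)\ge\eps_0/2$, so $v$ is not constant.

The half-spaces $\{x_m>h_i\}$ of the $\tilde v_i$ meet $B_1$. We may
therefore assume that $h_i\to h\in[-\infty,1]$ and that the data converge
to a constant $c\in N$. Then $v=0$ outside $\{x_m>h\}$, and \eqref{weak}
passes to the limit for $c+v$. Since $v$ depends only on $z$, it has the
asserted properties as a map on $V^\perp$. The bound \eqref{finite} follows
from $E_v(0,R)\le\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}
Under (P), the map in Proposition~\ref{prop:bubble} does not exist, by
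Lemma~\ref{lem:four}\,(ii) below. So $\nu=0$, and we have shown:

\begin{cor}\label{cor:compact}
Assume \textup{(P)}. Every sequence of solutions in $B$ with $H=\{x_m>0\}$
and \eqref{bounded} has a subsequence that converges strongly in
$W^{2,2}_\loc(B)$.
\end{cor}

By Lemma~\ref{lem:solution}, this applies to $w_i=u_i-g_i$ in $B_4$. A
subsequence of the $g_i$ converges in $C^2(\overline{B_1^+})$, and
Theorem~\ref{thm:compact} follows.\qed

\section{Liouville type theorems}\label{sec:liouville}

For $n\ge5$, a \emph{cone} in $\R^n$ is a map $v\not\equiv0$ that is
homogeneous of degree zero and is a solution in every ball, with
$H=\{x_n>0\}$ and a constant datum $c\in N$. Here $T=\{x_n=0\}$. By
Lemma~\ref{lem:almost}, a cone satisfies $\St_v(\xi)=0$ for all admissible
$\xi$.

\begin{thm}\label{thm:liouville}
If $n\ge6$, every cone in $\R^n$ has a singular point in $T\setminus\{0\}$.
\end{thm}

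\begin{proof}
Suppose that $v$ is a cone without such a point. Let $\eta=\eta(r)\ge0$ be
a non-zero function in $C_0^\infty(0,\infty)$. We compute
$\St_v(\eta e_n)$ in two ways.

First, let $\theta$ be smooth with $\theta=0$ on $(-\infty,0]$ and
$\theta=1$ on $[1,\infty)$. The field $\theta(x_n/\delta)\eta\,e_n$ is
admissible. Let $b$ be the boundary value of $\partial_{nn}v$ on $T$. On
$H\cap\spt\eta$, near $T$, we have
\[
  D^2v=b\,e_n\otimes e_n+O(x_n),\qquad \partial_nv=x_nb+O(x_n^2).
\]
Letting $\delta\to0$ in $\St_v(\theta(x_n/\delta)\eta\,e_n)=0$, we obtain
\[
  0=\St_v(\eta e_n)+\int_0^1(3\theta'+2t\theta'')\dd t\int_T\eta|b|^2\dd\HM^{n-1}.
\]
The integral in $t$ equals $1$. Hence $\St_v(\eta e_n)\le0$.

Second, put $\kappa:=\eta'/r$, so that $D\eta=\kappa x$. Homogeneity gives
$Xv=0$, $XDv=-Dv$ and $x_jx_l\partial_{jl}v=0$. Therefore
\begin{align*}
  \St_v(\eta e_n)
  &=\int\kappa\big(-2\partial_n|Dv|^2-x_n|D^2v|^2+2\Delta v\cdot\partial_nv\big)\dx\\
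  &=\int x_n\Big(3\frac{\kappa'}r|Dv|^2-\kappa|D^2v|^2\Big)\dx,
\end{align*}
where we used
$2\int\kappa\,\Delta v\cdot\partial_nv\dx=-\int\kappa\,\partial_n|Dv|^2\dx$,
again by $Xv=0$. In polar coordinates, integration by parts in $r$ turns
this into
\[
  \St_v(\eta e_n)=(n-5)\int_0^\infty r^{n-6}\eta\dd r
  \int_{S^{n-1}_+}x_n\big(|D^2v|^2+3(n-3)|Dv|^2\big)\dd\HM^{n-1}.
\]
For $n\ge6$ this is positive, a contradiction.
\end{proof}

Hypothesis (P) is used only in the next lemma.

\begin{lem}\label{lem:four}
Assume \textup{(P)}. Then
\begin{enumerate}
\item[(i)] there is no cone in $\R^5$;
\item[(ii)] there is no map with the properties listed in
Proposition~\ref{prop:bubble}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The singular set of a cone $v$ in $\R^5$ is dilation invariant and
$\HM^1$-null, so it is contained in $\{0\}$. By homogeneity,
$\Delta^2v=r^{-4}\mathcal P(v|_{S^4_+})$. Thus $c+v$ is Paneitz-biharmonic
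on $S^4_+$ with boundary data $(c,0)$, and (P) gives $v\equiv0$.

(ii) We may assume $H'=\R^4$ or $H'=\{z_4>0\}$. By the remark after
Theorem~\ref{thm:quoted}, $c+v$ is smooth on $\overline{H'}$. By
\eqref{finite} and Hardy's inequality,
\[
  \int_{\R^4}\big(|D^2v|^2+|z|^{-2}|Dv|^2\big)\dd z<\infty .
\]
Let $\iota(z):=z/|z|^2$ and $v^*:=v\circ\iota$. A change of variables shows
that the same integral is finite for $v^*$. As $v^*$ is bounded and points
are removable for $W^{1,2}$, we get $v^*\in W^{2,2}_\loc(\R^4)$.

Let $\sigma:\R^4\to S^4$ be the inverse stereographic projection. The
conformal covariance of the Paneitz operator \cite{Paneitz} states that
\[
  \Delta^2(f\circ\sigma)=\Big(\frac2{1+|z|^2}\Big)^4(\mathcal Pf)\circ\sigma,
\]
and the same holds for the opposite chart $\sigma\circ\iota$. Hence
$f:=c+v\circ\sigma^{-1}$ is Paneitz-biharmonic on $\sigma(H')$, and $c+v^*$
is biharmonic on $H'\setminus\{0\}$.

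If $H'=\R^4$, then \eqref{weak} holds for $c+v^*$ across the origin. To see
this, test with $(1-\eta(z/\delta))\zeta$, where $\eta\in C_0^\infty(B_1)$
equals $1$ near $0$. The functions
$\Delta\big(\eta(z/\delta)\Pi(c+v^*)\zeta\big)$ are bounded in $L^2$ and
supported in $B_\delta$, so the error vanishes as $\delta\to0$. If $H'$ is
a half-space, then $0\in\partial H'$ and $v^*$ has zero Dirichlet data.

In both cases $c+v^*$ is smooth on $\overline{H'}$. So $f$ is a smooth
Paneitz-biharmonic map on $S^4$, or on a closed hemisphere with boundary
data $(c,0)$. By (P), $v$ is constant.
\end{proof}

\section{Full boundary regularity}\label{sec:reg}

\subsection{Tangent maps}

\begin{lem}\label{lem:tangent}
Assume \textup{(P)}. Let $w$ be a solution with $H=\{x_m>0\}$, and let
$a\in T\cap\sing w$. Then $w_{a,r_i}$ converges in $W^{2,2}_\loc(\R^m)$ to
a cone, for some sequence $r_i\to0$.
\end{lem}

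\begin{proof}
Proposition~\ref{prop:morrey} and Corollary~\ref{cor:compact} give a strong
limit $v$ in $W^{2,2}_\loc$, and hence in $W^{1,4}_\loc$. The rescaled data
converge to $g(a)$, so \eqref{weak} and \eqref{stat} pass to the limit. By
\eqref{radial}, $v$ is homogeneous of degree zero. Since $a$ is singular,
Lemma~\ref{lem:eps} gives $E_v(0,1)=\lim_iE_w(a,r_i)\ge\eps_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
The singular set is relatively closed. By Lemmas~\ref{lem:solution}
and~\ref{lem:tangent}, it therefore suffices to show that there is no cone
in $\R^m$. Suppose otherwise, and choose a cone $v$ for which
\[
  V:=\{e\in T:\partial_ev=0\}
\]
has the largest possible dimension.

We claim that $T\cap\sing v=V$. A cone is discontinuous at $0$, so
$V\subset\sing v$. Suppose that $b\in T\setminus V$ is singular. From
$x\cdot Dv=0$ we get $\partial_bv_{b,r}=-r\,x\cdot Dv_{b,r}$. So the cone
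that Lemma~\ref{lem:tangent} provides at $b$ is invariant along
$V\oplus\R b$. This contradicts the choice of $v$ and proves the claim.

Corollary~\ref{cor:eps}\,(i) now gives $n:=m-\dim V\ge5$. Write $x=y+z$
with $y\in V$ and $z\in V^\perp\cong\R^n$. Test \eqref{weak} and
\eqref{stat} with products $\eta(y)\zeta(z)$ and $\eta(y)\xi(z)$, where
$\xi$ takes values in $V^\perp$. The terms in which $\eta$ is
differentiated integrate to zero over $V$. Hence $v$ restricts to a cone in
$\R^n$, and this cone has no singular boundary point other than $0$. That
is impossible by Theorem~\ref{thm:liouville} if $n\ge6$, and by
Lemma~\ref{lem:four}\,(i) if $n=5$.\qed

\end{document}
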